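\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lim}{\overline{\mathrm{Lim}}}

\title{A short proof of the hydrodynamic limit\\ and the selection principle for Brownian bees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brownian bees are $N$ branching Brownian particles in $\R^d$, of which the furthest from the origin is removed at each branching. Berestycki, Brunet, Nolen and Penington proved that the system converges to a free boundary problem as $N\to\infty$, and that its equilibrium converges to a Dirichlet eigenfunction. We give short proofs of all four of their main theorems by applying the generator to explicit test functions. We use no coupling, auxiliary particle system or time discretisation. The proof of the selection principle does not use the free boundary problem.
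\end{abstract}

\section{Introduction}

Let $B$ be Brownian motion in $\R^d$ with generator $\Delta$ and semigroup $P_t$, and let $D_r=\{x:|x|<r\}$. The particles $X_t=(X^1_t,\dots,X^N_t)$ move as independent copies of $B$. Each branches at rate $1$, and the particle furthest from the origin then jumps to the position of the branching particle. Ties are broken by label. Write $X^*_t$ for the position of the furthest particle, and
\[
M_t=|X_t^*|,\qquad \mu_t=\frac1N\sum_{i=1}^N\delta_{X^i_t}.
\]
The dependence on $N$ is implicit. We write $\ip{\mu}{f}=\int f\,d\mu$ and identify a density with its measure.

Given a probability measure $m_0$ on $\R^d$, the free boundary problem asks for radii $R_t$ and a continuous function $u\ge0$ on $\R^d\times(0,\infty)$ such that
\begin{equation}\label{fbp}
\begin{gathered}
\partial_tu=\Delta u+u\ \text{ for }|x|<R_t,\qquad u=0\ \text{ for }|x|\ge R_t,\\
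\int u_t(x)\,dx=1,\qquad u_t\to m_0\ \text{ weakly as }t\downarrow0,
\end{gathered}
\end{equation}
where $u_t=u(\cdot,t)$. By \cite[Theorem 1.1]{FBP} there is a unique classical solution, $R$ is finite and continuous on $(0,\infty)$, and $u_t>0$ on $D_{R_t}$. This result defines the limit in Theorem~\ref{hydro} and is used only for that theorem.

Let $R_\infty$ be the radius of the ball on which $-\Delta$ has principal Dirichlet eigenvalue $1$. Let $U$ be the corresponding eigenfunction, extended by zero and normalised by $\int U=1$. Let $\Gamma(K,c)$ be the set of configurations with at least $cN$ particles in $D_K$.

\begin{thm}[Hydrodynamic limit]\label{hydro}
Let the initial positions be i.i.d.\ with an arbitrary law $m_0$, and let $(u,R)$ solve \eqref{fbp}. For every $t>0$, every Borel set $A$, and any coupling of the systems for different $N$, almost surely
\[
\mu_t(A)\to\int_Au_t\quad\text{and}\quad M_t\to R_t\qquad\text{as }N\to\infty.
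\]
\end{thm}

\begin{thm}[Ergodicity]\label{erg}
For every $N\ge2$, the process has a unique invariant probability measure $\pi^N$. From every initial configuration, the law of $X_t$ converges to $\pi^N$ in total variation, exponentially fast.
\end{thm}

\begin{thm}[Selection principle]\label{sel}
\textup{(a)} Given $K,\varepsilon>0$ and $c\in(0,1]$, there are $N_\varepsilon,T_\varepsilon<\infty$ such that for all $N\ge N_\varepsilon$, $t\ge T_\varepsilon$, $\x\in\Gamma(K,c)$ and Borel $A$,
\[
\P_\x\Big(\Big|\mu_t(A)-\int_AU\Big|\ge\varepsilon\Big)<\varepsilon,\qquad
\P_\x\big(|M_t-R_\infty|\ge\varepsilon\big)<\varepsilon .
\]
\textup{(b)} If $X_0$ has law $\pi^N$, then $\mu_0(A)\to\int_AU$ for every Borel $A$, and $M_0\to R_\infty$, in probability as $N\to\infty$.
\end{thm}

\paragraph{Previous work.}
These are Theorems 1.1--1.4 of Berestycki, Brunet, Nolen and Penington \cite{Bees}, where Theorem~\ref{erg} is stated for large $N$ and without a rate. Following De Masi, Ferrari, Presutti and Soprano-Loto \cite{DFPS}, they use couplings with branching Brownian motion to trap the radial distribution between two discrete-time barriers. For large times they combine quantitative results on an obstacle problem from \cite{FBP} with a comparison to an auxiliary Markov chain.

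The simplest later approach that we know is due to B\'erard and Fr\'enais \cite{BF}. It treats monotone Markov processes on the line, and so covers the radial part of Theorem~\ref{hydro}. It couples the system with two branching processes killed at the free boundary, controls their sizes uniformly in time, and uses path estimates for the extreme particle. It gives sharper rates than our method, and locally uniform convergence of the extreme particle. It does not treat non-radial sets or large times. Atar \cite{Atar} proves one-dimensional hydrodynamic limits by compactness and uniqueness, with barriers in the uniqueness proof. Flynn \cite{Flynn} and Mercer \cite{Mercer} prove ergodicity for one-dimensional bees with subcritical drift. Berestycki and Tough \cite{BT} prove a selection principle for the model in which the leftmost particle is removed. We know of no proof of Theorem~\ref{sel} other than the original one.

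\paragraph{What is new.}
Apart from the small improvement in Theorem~\ref{erg}, the contribution is the proof. It rests on three observations.
\begin{enumerate}
\item A one-sided radial comparison is enough, and it follows from Duhamel's formula and one scalar inequality, \eqref{scalar} below. This replaces the couplings and barriers. The same formula handles non-radial sets.
\item The removal term in the generator controls the furthest particle through a single test function. No path estimates are needed.
\item There is an explicit Lyapunov function whose constants do not depend on $N$. Together with an explicit subsolution, it replaces the auxiliary Markov chain and the long-time theory of the obstacle problem.
\end{enumerate}
Besides the well-posedness of \eqref{fbp}, we use only textbook facts about Brownian motion and the heat equation, and Harris' theorem.

Several ingredients have precedents. Product functionals as in Lemma~\ref{noise} go back to McKean \cite{McK}. Penalisation was used for the limiting equation in \cite{BBP}, and comparison with a slightly smaller mass in \cite{BF}. The Lyapunov function is related to the exponential sums of \cite{BDMM}, and a minorisation event like ours appears in \cite{Mercer}. From \cite{Bees} we keep the passage to complements, the bridge argument in Lemma~\ref{rep}, and the use of the Dirichlet spectral gap.

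\section{Duhamel's formula for the particles}\label{sec:duh}

For a configuration $\x=(x_1,\dots,x_N)$ with furthest point $x_*$, let $\x^i$ be obtained by moving that point to $x_i$. The generator is
\[
\cL H(\x)=\sum_i\Delta_{x_i}H(\x)+\sum_i\big(H(\x^i)-H(\x)\big).
\]
In Sections \ref{sec:duh} and \ref{sec:comp} the initial positions are independent (for example, deterministic), $m_0=\E\mu_0$, and $0\le t\le T$. We write $\|\cdot\|$ for the norm of $L^{12}(\P)$; the exponent is chosen to make error probabilities summable. Constants $C$ never depend on $N$ or on the initial condition.

\begin{lem}\label{noise}
For $g\in C_b^{1,2}([0,t]\times\R^d)$ put $k=(\partial_s+\Delta)g$, and define $\xi$ by
\begin{equation}\label{dynkin}
\ip{\mu_t}{g_t}=\ip{m_0}{g_0}+\int_0^t\big[\ip{\mu_s}{k_s+g_s}-g_s(X_s^*)\big]\,ds+\xi .
\end{equation}
Then $\E\xi=0$ and $\|\xi\|\le C_TN^{-1/2}\big(\sup|g|+\int_0^t\sup|k_s|\,ds\big)$.
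\end{lem}

\begin{proof}
Dynkin's formula for $N^{-1}\sum_ig_s(x_i)$ gives $\E\xi=0$. For the bound, we may assume by linearity that the last bracket is at most $1$. For $|\theta|\le\frac12$ let $H_s(\x)=\prod_i(1+\theta g_s(x_i))$. Since $|(1+\theta g)^{-1}-1|\le2|\theta|$,
\begin{align*}
V_s:=\frac{(\partial_s+\cL)H_s}{H_s}(X_s)
&=\sum_i\frac{\theta k_s(X_s^i)}{1+\theta g_s(X^i_s)}
+\sum_i\frac{\theta\,(g_s(X_s^i)-g_s(X_s^*))}{1+\theta g_s(X^*_s)}\\
&\le\theta N\big[\ip{\mu_s}{k_s+g_s}-g_s(X_s^*)\big]+2\theta^2N(\sup|k_s|+2).
\end{align*}
By It\^o's formula, $H_s(X_s)\exp(-\int_0^sV_r\,dr)$ is a bounded martingale. By independence, its mean $\E H_0(X_0)$ is at most $\exp(\theta N\ip{m_0}{g_0})$. Also $\log H_t(X_t)\ge\theta N\ip{\mu_t}{g_t}-\theta^2N$. Together these give
\[
\E e^{\theta N\xi}\le e^{(3+4T)\theta^2N}.
\]
Taking $\theta=\pm\frac12N^{-1/2}$ bounds an exponential moment of $\sqrt N|\xi|$.
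\end{proof}

Let $q\ge0$ be a smooth function on $[0,t]\times\R^d$, bounded together with its derivatives. For Borel $f:\R^d\to[0,1]$ put
\begin{equation}\label{fk}
g_s(x)=e^{t-s}\,\E\Big[f(B_t)\,e^{-\int_s^tq_r(B_r)\,dr}\ \Big|\ B_s=x\Big].
\end{equation}
Then
\begin{equation}\label{duh}
\ip{\mu_t}{f}=\ip{m_0}{g_0}+\int_0^t\big[\ip{\mu_s}{q_sg_s}-g_s(X_s^*)\big]\,ds+\xi,
\qquad\|\xi\|\le C_{T,q}N^{-1/2}.
\end{equation}
For $f\in C_b^\infty$ this is Lemma~\ref{noise}, because $k=(q-1)g$ by the Feynman--Kac formula. The set of $f$ satisfying the bound is closed under pointwise limits, so it contains all Borel $f:\R^d\to[0,1]$.

We use \eqref{duh} in two ways. First, if $q$ is a constant $\Lambda\ge1$, then $g_s=e^{-(\Lambda-1)(t-s)}P_{t-s}f$. The bracket in Lemma~\ref{noise} is then at most $2$, so \emph{the constant in \eqref{duh} does not depend on $\Lambda$}. Second, for any $q$, dropping the removal term gives
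\begin{equation}\label{upper}
\ip{\mu_t}{f}\le\ip{m_0}{g_0}+e^t\int_0^t\ip{\mu_s}{q_s}\,ds+\xi .
\end{equation}

\section{Comparison with subsolutions}\label{sec:comp}

A \emph{subsolution} is a family $(m_t)_{t\ge0}$ of nonnegative measures of mass at most $1$, starting from $m_0=\E\mu_0$, such that
\[
m_t\le e^{t-s}\,m_sP_{t-s}\qquad(0\le s\le t).
\]

\begin{prop}\label{comp}
Let $(m_t)$ be a subsolution, $t\le T$ and $r>0$.
\begin{enumerate}
\item[\textup{(a)}] We have $\big\|\big(m_t(D_r)-\mu_t(D_r)\big)_+\big\|\le C_TN^{-1/4}$.
\item[\textup{(b)}] If $0<\eta\le t$ and $m_s(D_r)=1$ for all $s\in[t-\eta,t]$, then $\P(M_t\ge r+\eta)\le C_{d,T,r,\eta}N^{-2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $\Lambda=N^{1/4}$ and $\kappa=1-1/\Lambda$. For all $v,F\in[0,1]$,
\begin{equation}\label{scalar}
\Lambda(\kappa v-F)+\one_{\{F=1\}}\le\Lambda(\kappa v-F)_+,
\end{equation}
since for $F=1$ the left side is at most $\Lambda(\kappa-1)+1=0$. Define
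\[
Y_s(\rho)=\big(\kappa\,m_s(D_\rho)-\mu_s(D_\rho)\big)_+,\qquad
S=\sup_{s\le T,\ \rho>0}e^{-2s}\|Y_s(\rho)\|\le1 .
\]
Take $q=\Lambda$ and $f=\one_{D_r}$ in \eqref{fk}. The subsolution property gives $\ip{m_s}{g_s}\ge e^{-\Lambda(t-s)}m_t(D_r)$, and hence
\[
m_t(D_r)\le\ip{m_0}{g_0}+\Lambda\int_0^t\ip{m_s}{g_s}\,ds .
\]
Multiply by $\kappa\le1$ and subtract \eqref{duh}:
\begin{equation}\label{diff}
\kappa\,m_t(D_r)-\mu_t(D_r)\le\int_0^t\big[\Lambda\ip{\kappa m_s-\mu_s}{g_s}+g_s(X_s^*)\big]\,ds-\xi .
\end{equation}
A convolution of radially nonincreasing functions is radially nonincreasing. So for $s<t$ we can write $g_s=\int\one_{D_\rho}\,\nu_s(d\rho)$, where $\nu_s$ is a deterministic nonnegative measure of mass at most $e^{-(\Lambda-1)(t-s)}$. Now $X_s^*\in D_\rho$ if and only if $\mu_s(D_\rho)=1$. By \eqref{scalar}, the integrand in \eqref{diff} is therefore at most $\Lambda\int Y_s(\rho)\,\nu_s(d\rho)$. Minkowski's inequality gives
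\[
e^{-2t}\|Y_t(r)\|\le\Lambda S\int_0^te^{-(\Lambda+1)(t-s)}\,ds+\|\xi\|
\le\frac{\Lambda}{\Lambda+1}\,S+C_TN^{-1/2}.
\]
Taking the supremum over $t$ and $r$, we get $S\le C_T(\Lambda+1)N^{-1/2}\le2C_TN^{-1/4}$. Since $1-\kappa=N^{-1/4}$, this proves (a).

(b) Let $\delta_s=1-\mu_s(D_r)$. By (a), $\E\delta_s^{12}\le CN^{-3}$ for $s\in[t-\eta,t]$. Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[\eta,\infty)$. Apply \eqref{dynkin} to
\[
g=\chi^{24},\qquad\chi_s(x)=\phi(s-t+\eta)\,\phi(|x|-r).
\]
We have $(\partial_s+\Delta+1)g\le C\chi^{22}$. The function $\chi_s$ vanishes on $D_r$, and its largest value at a particle is $z=\chi_s(X_s^*)$. So the integrand in \eqref{dynkin} is zero for $s\le t-\eta$, and otherwise is at most
\[
C\delta_sz^{22}-z^{24}\le(C\delta_s)^{12}.
\]
The last inequality holds because its left side is positive only if $z^2<C\delta_s$. Since $g_0=0$ and $\E\xi=0$,
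\[
\frac1N\P(M_t\ge r+\eta)\le\E\ip{\mu_t}{g_t}\le\int_{t-\eta}^t\E(C\delta_s)^{12}\,ds\le C'N^{-3}.\qedhere
\]
\end{proof}

\section{The hydrodynamic limit}

We need the usual representation of $u$ by killed Brownian motion (see \cite[Proposition 6.1]{FBP}). We include a proof.

\begin{lem}\label{rep}
The measures $m_t=u_t$, $t>0$, form a subsolution starting from $m_0$. Moreover,
\begin{equation}\label{repr}
\int_Au_t=e^t\,\P_{m_0}\big(B_t\in A,\ |B_s|\le R_s\text{ for all }s\in(0,t]\big).
\end{equation}
\end{lem}

\begin{proof}
Let $0<s<t$. The process $e^ru(B_r,t-r)$, $0\le r\le t-s$, stopped when $|B_r|\ge R_{t-r}$, is a bounded martingale. Integrating over starting points in $A$ and reversing time gives
\begin{equation}\label{st}
\int_Au_t=e^t\int e^{-s}u_s(x)\,\P\big(B_t\in A,\ |B_r|<R_r\text{ for all }r\in[s,t]\ \big|\ B_s=x\big)\,dx .
\end{equation}
Thus $u_t\le e^{t-s}P_{t-s}u_s$, and letting $s\downarrow0$ gives $u_t\le e^tm_0P_t$. This is the first claim. It also shows that $m_0P_s-e^{-s}u_s$ is a nonnegative measure of mass $1-e^{-s}$. Replacing $e^{-s}u_s$ by $m_0P_s$ in \eqref{st} and letting $s\downarrow0$ therefore yields \eqref{repr} with strict inequalities $|B_s|<R_s$.

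To pass to weak inequalities, write $B_s=\beta_s+sG/t$, where the Gaussian vector $G=B_t-B_0$ is independent of the path $\beta$. Given $\beta$, the set of $z$ with $|\beta_s+sz/t|\le R_s$ for all $s\in(0,t]$ is convex. At its interior points all these inequalities are strict, and its boundary has Lebesgue measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hydro}]
Let $q\ge0$ be smooth with compact support in the open set $O=\{(s,x):0<s<t,\ |x|>R_s\}$. Proposition~\ref{comp}(a) with $r=R_s$ gives $\|\ip{\mu_s}{q_s}\|\le CN^{-1/4}$, uniformly in $s\le t$. So the last two terms of \eqref{upper} have twelfth moments $O(N^{-3})$, and they tend to zero almost surely by Borel--Cantelli, under any coupling. With $f=\one_A$ we obtain
\[
\limsup_{N\to\infty}\mu_t(A)\le e^t\,\E_{m_0}\Big[\one_A(B_t)\,e^{-\int_0^tq_s(B_s)\,ds}\Big]\quad\text{a.s.}
\]
Let $q$ increase to $\infty$ on $O$ along a sequence. By \eqref{repr} the right side tends to $\int_Au_t$. Both $\mu_t$ and $u_t$ have mass $1$, so the same bound for the complement of $A$ gives $\mu_t(A)\to\int_Au_t$ almost surely.

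Since $u_t>0$ on $D_{R_t}$, taking $A=\{|x|>R_t-\varepsilon\}$ gives $\liminf M_t\ge R_t-\varepsilon$. Finally, choose $0<\eta<\min(\varepsilon,t)$ with $R_s\le R_t+\varepsilon$ on $[t-\eta,t]$. Proposition~\ref{comp}(b) gives $\P(M_t\ge R_t+2\varepsilon)\le CN^{-2}$, and Borel--Cantelli completes the proof.
\end{proof}

\section{A Lyapunov function and ergodicity}

Let $a=1/(4d)$, $\ell(x)=\sqrt{1+|x|^2}$ and $\psi=e^{-a\ell}$. For a configuration $\x$ with empirical measure $\mu$, define
\[
W(\x)=\ip{\mu}{\psi}^{-1/2}.
\]
The function $W$ is bounded on each $\Gamma(K,c)$, uniformly in $N$. Conversely, for $L\ge1$ choose $K_L$ so that $\psi\le1/(2L^2)$ outside $D_{K_L}$. Then
\begin{equation}\label{level}
W(\x)\le L\quad\Longrightarrow\quad\mu(D_{K_L})\ge1/(2L^2).
\end{equation}

\begin{lem}\label{lyap}
There are $\gamma,C>0$, depending only on $d$, such that $\E_\x W(X_t)\le e^{-\gamma t}W(\x)+C$ for all $N\ge2$, $t\ge0$ and $\x$.
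\end{lem}

\begin{proof}
We have $|\nabla\psi|\le a\psi$ and $\Delta\psi=(a^2-\omega)\psi$, where
\[
0\le\omega=a^2\ell^{-2}+a\Delta\ell\le\frac{a^2+ad}{\ell}\le\frac5{16\,\ell}.
\]
Put $p_i=\psi(x_i)/\sum_j\psi(x_j)$, $y_i=p_i-\min_jp_j$ and $J=\sum_iy_i$. The furthest particle has the smallest weight, so a branching of particle $i$ multiplies $\ip{\mu}{\psi}$ by $1+y_i$. Using $(1+y)^{-1/2}\le1-y/4$ on $[0,1]$ for the jump terms, we find
\[
\frac{2\cL W}{W}\le-a^2+\sum_ip_i\,\omega(x_i)+\frac32a^2\sum_ip_i^2-\frac J2 .
\]
Since $p_i\le1/N+y_i$, the first sum is at most $\ip{\mu}{\omega}+\frac5{16}J$, and the second is at most $\max_ip_i\le\frac12+J$. The total coefficient of $J$ is at most $\frac5{16}+\frac3{32}-\frac12<0$. Hence
\[
2\cL W/W\le-a^2/4+\ip{\mu}{\omega}.
\]
As $\omega$ vanishes at infinity, $\omega\le a^2/8+C\psi$. Also $\ip{\mu}{\psi}W\le1$. Therefore $\cL W\le-\gamma W+C$ with $\gamma=a^2/16$. Apply Dynkin's formula to $e^{\gamma t}W(X_t)$, stopped when $M_t$ reaches $n$, and let $n\to\infty$ using Fatou's lemma.
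\end{proof}

\begin{proof}[Proof of Theorem~\ref{erg}]
We use Harris' theorem in the following form \cite[Theorem 1.2]{HM}. Suppose a Markov kernel $Q$ satisfies $QW\le\vartheta W+C$ with $\vartheta<1$. Suppose also that for each $L$ the measures $Q(\x,\cdot)$ with $W(\x)\le L$ dominate a common nonzero measure. Then $Q$ has a unique invariant probability measure, and $Q^n(\x,\cdot)$ converges to it geometrically in total variation for every $\x$.

Let $Q_t$ be the semigroup of $X$, and take $Q=Q_2$. Lemma~\ref{lyap} gives the first hypothesis. If $W(\x)\le L$, then by \eqref{level} some particle $i$ starts in $D_K$, where $K=K_L$. Consider the event that during $[0,1]$ particle $i$ branches exactly $N$ times, no other particle branches, and each of the $N$ driving Brownian paths has diameter at most $1$. Its probability is positive and does not depend on $\x$.

On this event $|X^i|\le K+1$ throughout $[0,1]$, and a particle that has been sent to $X^i$ stays within distance $K+2$ of the origin. Either every label is sent once, or some label is sent twice. In the second case $M\le K+2$ at the time of its second jump. In both cases $M_1\le K+3$. With probability $e^{-N}$ there is then no branching during $[1,2]$. So $Q_2(\x,\cdot)$ dominates a fixed positive multiple of Lebesgue measure on $(D_1)^N$, which is the second hypothesis.

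Let $\pi^N$ be the invariant law of $Q_2$. Each $\pi^NQ_t$ is also $Q_2$-invariant, and so equals $\pi^N$. The total variation distance from $Q_t(\x,\cdot)$ to $\pi^N$ is then nonincreasing in $t$, and the theorem follows.
\end{proof}

\section{The selection principle}

We now prove Theorem~\ref{sel}. Fix $K$ and $c$. Write $\Lim$ for the limit, as $n\to\infty$, of the supremum over $N\ge n$, $t\ge n$, initial configurations in $\Gamma(K,c)$, and Borel functions $f:\R^d\to[0,1]$ if $f$ appears. This operation is subadditive, and is unchanged when $t$ is shifted by a constant.

\paragraph{Step 1: confinement.} We claim that
\begin{equation}\label{conf}
\Lim\P(M_t\ge\rho+\eta)=0\qquad\text{for all }\rho>R_\infty,\ 0<\eta\le1 .
\end{equation}
Let $U_\rho$ be the principal Dirichlet eigenfunction of $D_\rho$ with integral $1$. Its eigenvalue is $\lambda=(R_\infty/\rho)^2<1$. The heat semigroup dominates the killed one, so $P_sU_\rho\ge e^{-\lambda s}U_\rho$.

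First start the system from any configuration with $W\le L$. By \eqref{level}, $\mu_0P_1\ge bU_\rho$ for some $b=b(L,\rho)>0$. Hence
\[
m_s=\begin{cases}\mu_0P_s,&s<1,\\[2pt]
\min\big(1,\,be^{(1-\lambda)(s-1)}\big)\,U_\rho,&s\ge1,\end{cases}
\]
is a subsolution. There is $T=T(L,\rho)\ge2$ such that $m_s=U_\rho$ for $s\ge T-1$. Proposition~\ref{comp}(b) gives $\P(M_T\ge\rho+\eta)\le CN^{-2}$, uniformly over these configurations.

Now start from $\Gamma(K,c)$. The Markov property at time $t-T$ and Lemma~\ref{lyap} give
\[
\Lim\P(M_t\ge\rho+\eta)\le\Lim\P\big(W(X_{t-T})>L\big)\le C_{d,K,c}/L .
\]
Letting $L\to\infty$ proves \eqref{conf}.

\paragraph{Step 2: domination by a multiple of $U$.} Put $\alpha_t=\ip{\mu_t}{U}/\ip UU$. We claim that there are $\varepsilon_\tau$, tending to $0$ as $\tau\to\infty$, such that
\begin{equation}\label{dom}
\Lim\E\big(\ip{\mu_{t+\tau}}{f}-\alpha_t\ip Uf\big)_+\le\varepsilon_\tau .
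\end{equation}
Let $\sigma$ be the exit time of $B$ from $D=D_{R_\infty}$, and let $p^D_\tau$ be the Dirichlet heat kernel. The principal eigenvalue $1$ is simple, so the eigenfunction expansion gives $e^\tau p^D_\tau(x,y)\to U(x)U(y)/\ip UU$ uniformly. Thus there are $\varepsilon_\tau\to0$ such that, for all $x$ and $f$,
\[
e^\tau\,\E_x[f(B_\tau);\,\sigma>\tau]\le U(x)\ip Uf/\ip UU+\varepsilon_\tau .
\]
Fix $\tau$ and a function $q\ge0$ in $C_b^\infty(\R^d)$ whose zero set is $\overline D$. Put
\[
h_j(x)=\E_x\big[e^{-j\int_0^\tau q(B_s)\,ds};\,\sigma\le\tau\big]
=\E_x\big[e^{-j\int_0^\tau q(B_s)\,ds}\big]-\P_x(\sigma>\tau).
\]
These functions are continuous. They decrease to $0$ as $j\to\infty$, because Brownian motion leaves $\overline D$ immediately after hitting $\partial D$. By Dini's theorem the convergence is uniform on compact sets.

Condition on $X_t$ and apply \eqref{upper} on $[t,t+\tau]$ with potential $jq$. This gives
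\[
\ip{\mu_{t+\tau}}{f}\le\alpha_t\ip Uf+\varepsilon_\tau+e^\tau\ip{\mu_t}{h_j}
+je^\tau\int_0^\tau\ip{\mu_{t+s}}{q}\,ds+\xi,
\]
with $\E|\xi|\le C_{\tau,jq}N^{-1/2}$. By \eqref{conf}, we have $\Lim\E\ip{\mu_t}{q}=0$ and $\Lim\E\ip{\mu_t}{h_j}\le\sup_{|x|\le R_\infty+1}h_j(x)$. Taking $\Lim$ and then letting $j\to\infty$ proves \eqref{dom}.

\paragraph{Step 3: the multiple is $1$.}
Taking $f=1$ in \eqref{dom} and letting $\tau\to\infty$ gives $\Lim\E(1-\alpha_t)_+=0$. Let $\bar\alpha=\Lim\E\alpha_t$, which is finite because $U$ is bounded. By \eqref{dom}, $\Lim\E\ip{\mu_t}{h}\le\bar\alpha\ip Uh$ for each fixed bounded Borel $h\ge0$. For $\delta>0$ we have $U\le\delta+(U-\delta)_+$, so
\[
\bar\alpha\ip UU=\Lim\E\ip{\mu_t}{U}\le\delta+\bar\alpha\ip{U}{(U-\delta)_+}.
\]
This says that $\bar\alpha\ip{U}{\min(U/\delta,1)}\le1$. Letting $\delta\downarrow0$ gives $\bar\alpha\le1$. Since $(\alpha_t-1)_+=\alpha_t-1+(1-\alpha_t)_+$, it follows that $\Lim\E(\alpha_t-1)_+=0$.

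We may therefore replace $\alpha_t$ by $1$ in \eqref{dom}. Let $\tau\to\infty$, and use both $f$ and $1-f$, to obtain
\begin{equation}\label{final}
\Lim\E\big|\ip{\mu_t}{f}-\ip Uf\big|=0 .
\end{equation}

\paragraph{Conclusion.}
Markov's inequality and \eqref{final} give the first assertion of Theorem~\ref{sel}(a). The upper bound on $M_t$ is \eqref{conf}. The lower bound follows from \eqref{final} with $f=\one_{\{|x|>R_\infty-\varepsilon\}}$, since $\ip Uf>0$ while $\ip{\mu_t}{f}=0$ when $M_t\le R_\infty-\varepsilon$.

For (b), start all particles at the origin, fix $N\ge\max(N_\varepsilon,2)$, and let $t\to\infty$ in (a). By Theorem~\ref{erg}, both exceptional events have $\pi^N$-probability at most $\varepsilon$. As $\varepsilon$ is arbitrary, this proves (b). \qed

\end{document}
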